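\documentclass[leqno,12pt]{amsart}
\usepackage[margin=1.1in]{geometry}
\usepackage{amssymb}

\newtheorem{intro}{Theorem}
\renewcommand{\theintro}{\Alph{intro}}
\newtheorem{thm}[subsection]{Theorem}
\newtheorem{prop}[subsection]{Proposition}
\newtheorem{lem}[subsection]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{rem}[subsection]{Remark}
\newtheorem{eg}[subsection]{Example}
\newtheorem{art}[subsection]{}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb C}
\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\T}{\mathbb T}
\newcommand{\bP}{\mathbb P}
\newcommand{\Hlin}{\mathcal H_1}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\divi}{div}

\title{Harmonic functions of linear growth on very affine manifolds}
\author{Claude}
\date{Autonomous unpublished manuscript}

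\begin{document}

\begin{abstract}
We study harmonic functions on a smooth subvariety of a complex algebraic torus, endowed with the metric induced by a flat metric on the torus. We show that a harmonic function which is bounded above by a linear function of the distance is pluriharmonic. It follows that harmonic functions of sublinear growth are constant, and that those of linear growth correspond to numerically trivial divisors at infinity. Pluriharmonicity fails in general for every growth rate larger than one. The proof combines two monotonicity formulas. We also prove a tropical counterpart, which applies to all matroids.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Liouville's theorem says that a harmonic function on Euclidean space is constant if it grows sublinearly, and affine if it grows linearly. A basic problem in geometric analysis is to understand what remains of this on other complete manifolds. If the Ricci curvature is non-negative, then positive harmonic functions are constant by a theorem of Yau \cite{Yau}, and so are harmonic functions of sublinear growth by the gradient estimate of Cheng and Yau \cite{CY}. Harmonic functions of linear growth on such manifolds were studied by Li and Tam \cite{LT}.

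On a K\"ahler manifold, one asks in addition when a harmonic function is \emph{pluriharmonic}, that is, locally the real part of a holomorphic function. This holds on any complete K\"ahler manifold if the Dirichlet integral over balls of radius $R$ is $o(R^2)$, see Li \cite{Li}. It holds for all harmonic functions of subquadratic polynomial growth on Calabi--Yau manifolds with Euclidean volume growth, see Chiu \cite{Chiu}.

Complex submanifolds of flat spaces have non-positive Ricci curvature, so the theorems of Yau and Cheng--Yau do not apply to them. For algebraic submanifolds of $\C^N$, Takegoshi \cite{Tak} proved that bounded harmonic functions are constant, and Colding and Minicozzi \cite{CM98} proved that those of a fixed polynomial growth form a finite dimensional space. Very recently, it was shown in \cite{Aff} that positive harmonic functions on these manifolds are constant. The sublinear Liouville theorem is false for them: on the graph of $z\mapsto z^k$, the function $\operatorname{Re}z$ grows like the $k$-th root of the distance. For a Liouville theorem on minimal disks, with an exponent which in general has to be smaller than one, see \cite{CM26}.

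In this paper, we solve the problem for algebraic submanifolds of the torus $\T=(\C^\times)^N$. We fix a Euclidean norm on $\R^N$. Its Hermitian extension defines a complete flat K\"ahler metric on $\T=\C^N/(2\pi i\Z)^N$. A \emph{very affine manifold} is a smooth connected closed algebraic subvariety $X\subset\T$ of dimension $n\geq1$, endowed with the induced metric. Examples are complements of essential hyperplane arrangements, the moduli spaces $M_{0,m}$, and suitable Zariski neighbourhoods of any point of a smooth variety. We set
\[
x=(\log|z_1|,\dots,\log|z_N|)\colon X\to\R^N\qquad\text{and}\qquad r=|x|.
\]
At infinity, $r$ is comparable to the Riemannian distance from a base point (Proposition~\ref{prop:geometry}). Our conventions are collected in Section~\ref{sec:pre}.

\subsection{The Liouville Theorem}
Our main result is the following. No assumption is made on the behaviour of $X$ at the toric boundary.

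\begin{intro}\label{thm:A}
Let $u\colon X\to\R$ be a harmonic function on a very affine manifold.
\begin{enumerate}
\item If $u\leq c(1+r)$ for a constant $c$, then $u$ is pluriharmonic and $|u|=O(1+r)$.
\item If $\max(u,0)=o(r)$ as $r\to\infty$, then $u$ is constant.
\end{enumerate}
In particular, positive harmonic functions on $X$ are constant.
\end{intro}

Part (1) will be proved in Section~\ref{sec:affine} and part (2) in Section~\ref{sec:divisors}. The Dirichlet integral of a harmonic function of linear growth is $O(R^n)$. Hence the criterion from \cite{Li} covers the case $n=2$ and $|u|=o(r)$, but neither linear growth on surfaces nor sublinear growth for $n\geq3$. To our knowledge, these cases were open.

\subsection{Harmonic Functions and Boundary Divisors}
Let $\Hlin(X)$ be the space of harmonic functions with $|u|=O(1+r)$. By Theorem~\ref{thm:A}, it can be computed by classical Hodge theory. Let $\overline X$ be a smooth projective compactification of $X$ whose boundary is a simple normal crossing divisor with components $D_1,\dots,D_m$.

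\begin{intro}\label{thm:B}
There is an exact sequence
\[
0\longrightarrow\R\longrightarrow\Hlin(X)\xrightarrow{\ \divi\ }\bigoplus_{i=1}^m\R D_i\longrightarrow H^2(\overline X,\R),
\]
where the last map is the cycle class map. In particular, $\Hlin(X)$ depends neither on the embedding into a torus nor on the flat metric, and
\[
\dim\Hlin(X)=1+b_1(X)-b_1(\overline X).
\]
\end{intro}

The space $\Hlin(X)$ contains $\log|f|$ for every invertible regular function $f$. We will see in Example~\ref{eg:units} that it need not be spanned by such functions.

\subsection{Monotonicity Formulas}
The geometric input is that $r^2/2$ is a K\"ahler potential on $X$ and that $|\nabla r|$ tends to $1$ from below. In Section~\ref{sec:radial}, we consider arbitrary K\"ahler manifolds with such a potential. For a harmonic function $u$ and $n\geq 2$, we prove in Section~\ref{sec:mono} that
\[
R^{2-n}\int_{\{r\leq R\}}|dd^cu|^2\,dV
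\]
is non-decreasing for large $R$. A second monotonicity formula shows that the same quantity is integrable with respect to $dR/R$ if $u$ grows linearly. So it vanishes.

The first formula is modelled on Lelong's monotonicity for closed positive currents, although the closed form that we use is not positive. The second one combines the $\partial\bar\partial$-Bochner identity of Siu \cite{Siu} and Sampson \cite{Sam} with a boundary correction of the kind introduced by Weiss \cite{Wei}. Exhaustion functions were used to estimate the growth of the energy on K\"ahler manifolds by Takegoshi \cite{Tak}.

\subsection{Tropical Fans}
Seen from far away, $x(X)$ looks like a polyhedral fan, the tropicalization of $X$. On an $n$-dimensional cone, homogeneous harmonic functions of degree $\gamma$ correspond to eigenfunctions on the link with eigenvalue $\gamma(\gamma+n-2)$. The following result is therefore a tropical counterpart of Theorem~\ref{thm:A}(2). We refer to Section~\ref{sec:tropical} for the definitions and for the proof, which is independent of the other sections.

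\begin{intro}\label{thm:C}
Let $\Sigma$ be the tropicalization of an integral subvariety of a torus over a trivially valued algebraically closed field, or the Bergman fan of a loopless matroid. If $n=\dim\Sigma\geq2$, then the first non-trivial eigenvalue of the spherical link of $\Sigma$ is $n-1$.
\end{intro}

We deduce this from the Hodge index theorem, following Hilbert's spectral interpretation of Minkowski's inequality (see \cite{SvH}). The signature of a discrete Laplacian on two-dimensional fans was studied by Babaee and Huh \cite{BH}, and Alexandrov--Fenchel inequalities on tropical fans by Ross \cite{Ross}.

\subsection{Optimality of the Growth Rate}
On $\T$ itself, as on the manifolds in \cite{Chiu}, harmonic functions are pluriharmonic for all growth rates below two. In Section~\ref{sec:example}, we show that for very affine manifolds the threshold is exactly one.

\begin{intro}\label{thm:D}
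For every $\varepsilon>0$, there is a very affine surface with a harmonic function $u$ such that $|u|=O((1+r)^{1+\varepsilon})$ and $u$ is not pluriharmonic. One may take the standard norm on $\R^N$.
\end{intro}

\section{Prerequisites}\label{sec:pre}

\subsection{Notation and Conventions}
Harmonic and subharmonic functions are real valued. The letter $c$ denotes positive constants which may change from line to line. On a K\"ahler manifold of complex dimension $n$ with K\"ahler form $\omega$ and complex structure $J$, we write:

\medskip
\begin{tabular}{rl}
$d^c$ & $=i(\bar\partial-\partial)$, so that $dd^c=2i\partial\bar\partial$.\\
$\omega_k$ & $=\omega^k/k!$.\\
$dV$ & $=\omega_n$, the volume form, which is often omitted from integrals.\\
$\Delta$ & $=\operatorname{div}\nabla$, so that $\Delta f\,dV=dd^cf\wedge\omega_{n-1}$.\\
$|\beta|^2$ & The sum of the squared eigenvalues of a real $(1,1)$-form $\beta$.
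\end{tabular}

\medskip\noindent
Eigenvalues are taken with respect to $\omega$. A function $u$ is harmonic if $dd^cu$ has trace zero, and pluriharmonic if $dd^cu=0$. We have $df\wedge d^cf\wedge\omega_{n-1}=|\nabla f|^2dV$.

\begin{lem}\label{lem:linear}
Let $n\geq2$, let $u$ be harmonic, let $\beta=dd^cu$, and let $f$ be a smooth real function. Then we have:
\begin{enumerate}
\item $dd^c(du\wedge d^cu)\wedge\omega_{n-2}=-\beta^2\wedge\omega_{n-2}=|\beta|^2dV$.
\item $df\wedge d^cf\wedge du\wedge d^cu\wedge\omega_{n-2}\leq\bigl(|\nabla f|^2|\nabla u|^2-\langle\nabla f,\nabla u\rangle^2\bigr)dV$.
\item $-df\wedge d^cf\wedge\beta^2\wedge\omega_{n-3}\leq|\nabla f|^2|\beta|^2dV$ if $n\geq3$.
\end{enumerate}
\end{lem}

\begin{proof}
If two real $(1,1)$-forms have Hermitian matrices $A$ and $B$ in a unitary frame, then their product with $\omega_{n-2}$ is $(\tr A\tr B-\tr AB)\,dV$. Together with $du\wedge d^cu=\frac12dd^c(u^2)-u\beta$, this proves (1). It also shows that the right hand side of (2) exceeds the left hand side by $\langle J\nabla f,\nabla u\rangle^2dV$.

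For (3), we choose at a given point a unitary frame in which $\beta$ is diagonal, with entries $b_1,\dots,b_n$. The diagonal entries $a_j$ of $df\wedge d^cf$ are non-negative and have sum $|\nabla f|^2$. Since $\sum_jb_j=0$, the left hand side of (3) is $dV$ times
\[
-2\sum_ja_j\sum_{\substack{k<l\\ k,l\neq j}}b_kb_l=\sum_ja_j\bigl(|\beta|^2-2b_j^2\bigr)\leq|\nabla f|^2|\beta|^2.\qedhere
\]
\end{proof}

\subsection{Minimal Submanifolds}\label{sec:minimal}
A complex submanifold of a K\"ahler manifold is minimal. We will use the following mean value inequality \cite[Chapter~1]{CM11}. Let $M$ be a properly embedded $k$-dimensional minimal submanifold of a Euclidean ball of radius $\varepsilon$ which contains the centre $y$. Then $v(y)\leq c\,\varepsilon^{-k}\int_Mv$ for every smooth subharmonic function $v\geq0$ on $M$, with $c$ depending only on $k$.

\section{Radial potentials}\label{sec:radial}

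In this section and the next, $X$ is a connected K\"ahler manifold of dimension $n\geq1$.

\begin{defn}\label{def:radial}
A \emph{radial potential} is a smooth proper function $\rho\colon X\to[0,\infty)$ with $\omega=dd^c\rho$ such that $r=\sqrt{2\rho}$ satisfies
\begin{equation}\label{eq:radial}
1-\kappa/r\leq|\nabla r|^2\leq1\qquad\text{on }\{r\geq R_0\}
\end{equation}
for some constants $\kappa\geq0$ and $R_0>2\kappa$.
\end{defn}

\begin{rem}
We have $r\,dd^cr=\omega-dr\wedge d^cr$. So the upper bound in \eqref{eq:radial} means that $r$ is plurisubharmonic, and the lower bound means that $r$ is an approximate solution of $(dd^cr)^n=0$.
\end{rem}

\begin{art}[Integrals over Level Sets]
We fix a radial potential. For $R>R_0$, the set $B_R=\{r\leq R\}$ is a compact domain with smooth boundary. For a smooth function $f$, we write
\[
\oint_Rf=\int_{\partial B_R}\frac{f}{|\nabla r|}\,dA.
\]
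This is a smooth function of $R$, and it is the derivative of $\int_{B_R}f$ by the coarea formula. If $\eta$ is a form with $dr\wedge\eta=f\,dV$ near $\partial B_R$, then $\int_{\partial B_R}\eta=\oint_Rf$.
\end{art}

The following is a version of the Lelong--Jensen formula.

\begin{lem}\label{lem:stokes}
For a smooth real $(n-1,n-1)$-form $\Psi$ on $X$ and $R>R_0$, we have
\[
\frac12\int_{B_R}(R^2-r^2)\,dd^c\Psi+\int_{B_R}\omega\wedge\Psi=R\int_{\partial B_R}d^cr\wedge\Psi.
\]
In particular, every smooth function $v$ satisfies
\begin{equation}\label{eq:jensen}
\frac12\int_{B_R}(R^2-r^2)\,\Delta v+n\int_{B_R}v=R\oint_Rv\,|\nabla r|^2.
\end{equation}
\end{lem}

\begin{proof}
Let $\chi=\frac12R^2-\rho$. Comparing types, we get $d\chi\wedge d^c\Psi=-d^c\chi\wedge d\Psi$, and hence
\[
\chi\,dd^c\Psi-dd^c\chi\wedge\Psi=d(\chi\,d^c\Psi-d^c\chi\wedge\Psi).
\]
We have $dd^c\chi=-\omega$, and on $\partial B_R$ we have $\chi=0$ and $d^c\chi=-R\,d^cr$. So the first claim is the formula of Stokes. The second is the case $\Psi=v\,\omega_{n-1}$.
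\end{proof}

\begin{lem}\label{lem:volume}
We have $\vol(B_R)=O(R^n)$ and $\oint_R1=O(R^{n-1})$.
\end{lem}

\begin{proof}
Let $V(R)=\vol(B_R)$. By \eqref{eq:jensen} for $v=1$ and by \eqref{eq:radial}, we have $(R-\kappa)V'\leq nV$. Hence $(R-\kappa)^{-n}V$ is non-increasing, and both claims follow.
\end{proof}

\section{Two monotonicity formulas}\label{sec:mono}

We keep the radial potential and assume $n\geq2$. Let $u$ be a harmonic function on $X$. We set $\beta=dd^cu$ and $u_r=\langle\nabla u,\nabla r\rangle$, and for $R>R_0$ we define
\[
P(R)=\int_{B_R}|\beta|^2,\quad E(R)=\int_{B_R}|\nabla u|^2,\quad H(R)=\oint_Ru^2|\nabla r|^2,\quad K(R)=\oint_Ru^2.
\]

\begin{prop}\label{prop:first}
The function $R^{2-n}P(R)$ is non-decreasing for $R>R_0$.
\end{prop}

\begin{proof}
This is clear for $n=2$. For $n\geq3$, we apply Lemma~\ref{lem:stokes} to $\Psi=-\beta^2\wedge\omega_{n-3}$. This form is closed, so $dd^c\Psi=0$. By Lemma~\ref{lem:linear}(1), we have $\omega\wedge\Psi=(n-2)|\beta|^2dV$. By Lemma~\ref{lem:linear}(3) and \eqref{eq:radial}, we have $dr\wedge d^cr\wedge\Psi\leq|\beta|^2dV$ near $\partial B_R$. We conclude that $(n-2)P\leq RP'$.
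\end{proof}

\begin{prop}\label{prop:second}
For $R>R_0$, the function
\[
W(R)=\frac{E(R)}{R^n}-\frac{H(R)}{2R^{n+1}}
\]
satisfies
\[
R^{n+1}W'\geq\frac12\int_{B_R}(R^2-r^2)|\beta|^2+R\oint_R\Bigl(u_r-\frac uR\Bigr)^2-\frac{n+2}{2R}\,(K-H).
\]
\end{prop}

\begin{proof}
We apply Lemma~\ref{lem:stokes} to $\Psi=du\wedge d^cu\wedge\omega_{n-2}$, for which $\omega\wedge\Psi=(n-1)|\nabla u|^2dV$. Using Lemma~\ref{lem:linear}(1,2) and $|\nabla r|\leq1$, we get
\begin{equation}\label{eq:energy}
RE'-(n-1)E\geq\frac12\int_{B_R}(R^2-r^2)|\beta|^2+R\oint_Ru_r^2.
\end{equation}
Since $\Delta u^2=2|\nabla u|^2$, formula \eqref{eq:jensen} for $v=u^2$ reads
\begin{equation}\label{eq:square}
\int_{B_R}(R^2-r^2)|\nabla u|^2+n\int_{B_R}u^2=RH.
\end{equation}
Differentiation gives $RH'=2RE+nK-H$. It follows that
\begin{align*}
R^{n+1}W'&=RE'-nE-\frac12H'+\frac{n+1}{2R}H\\
&=\bigl(RE'-(n-1)E\bigr)-2E+\frac KR-\frac{n+2}{2R}(K-H).
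\end{align*}
Green's formula gives $E=\oint_Ru\,u_r$, and hence
\[
R\oint_Ru_r^2-2E+\frac KR=R\oint_R\Bigl(u_r-\frac uR\Bigr)^2.
\]
Inserting \eqref{eq:energy} proves the claim.
\end{proof}

\begin{thm}\label{thm:kaehler}
On a connected K\"ahler manifold with a radial potential, every harmonic function $u$ with $|u|=O(1+r)$ is pluriharmonic.
\end{thm}

\begin{proof}
There is nothing to prove for $n=1$, so let $n\geq2$. By Lemma~\ref{lem:volume} and \eqref{eq:radial}, we have
\[
0\leq H\leq K=O(R^{n+1})\qquad\text{and}\qquad K-H\leq\kappa K/R=O(R^n).
\]
Formula \eqref{eq:square} for the radius $2R$ gives $3R^2E(R)\leq2R\,H(2R)$. Hence $E=O(R^n)$, and $W$ is bounded above.

Suppose that $\beta$ does not vanish identically. By Proposition~\ref{prop:first}, we have $P(R)\geq cR^{n-2}$ for large $R$, and therefore
\[
\frac12\int_{B_R}(R^2-r^2)|\beta|^2\geq\frac38R^2P(R/2)\geq cR^n.
\]
Now Proposition~\ref{prop:second} yields $W'(R)\geq c/R-O(R^{-2})$. This contradicts the upper bound for $W$.
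\end{proof}

\section{Very affine manifolds}\label{sec:affine}

From now on, $X\subset\T$ is a very affine manifold of dimension $n$, and $\rho=\frac12|x|^2$. We identify the tangent spaces of $\T$ with $\C^N$ by means of $d\log z$. The function $\rho$ is a proper K\"ahler potential on $\T$ with gradient $x$. So it is a proper K\"ahler potential on $X$, and its gradient at $y\in X$ is the orthogonal projection of $x(y)$ to $T_yX$. In particular,
\begin{equation}\label{eq:defect}
r^2-|\nabla\rho|^2=\dist(x(y),T_yX)^2\geq0.
\end{equation}

\begin{art}[Boundary Charts]\label{sec:charts}
Let $\overline X$ be a smooth projective compactification of $X$ with simple normal crossing boundary $D$. Around each point of $D$, we choose coordinates $w_1,\dots,w_n$, defined for $|w_i|<2$, with $D=\{w_1\cdots w_k=0\}$. Finitely many of the polydiscs $U=\{|w_i|<1\}$ cover $D$, and the complement of their union is a compact subset of $X$.

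Each $z_j$ is a unit on $X$, so in such a chart it is the product of a Laurent monomial in $w_1,\dots,w_k$ with a nowhere vanishing holomorphic function. Hence there are $a_1,\dots,a_k\in\Z^N$ such that
\begin{equation}\label{eq:chart}
x=\sum_{i=1}^ka_i\log|w_i|+O(1)\qquad\text{and}\qquad d\log z=\sum_{i=1}^ka_i\frac{dw_i}{w_i}+\eta
\end{equation}
on $U\cap X$, where $\eta$ is a $\C^N$-valued holomorphic $1$-form with bounded coefficients. We set $\ell=-\sum_{i\leq k}\log|w_i|$.
\end{art}

\begin{prop}\label{prop:geometry}
\begin{enumerate}
\item The function $r^2-|\nabla\rho|^2$ is bounded on $X$. In particular, $\rho$ is a radial potential.
\item On $U\cap X$, the quotient $(1+r)/(1+\ell)$ lies between two positive constants.
\item For $y_0\in X$, the same holds on $X$ for $(1+r)/(1+\dist(y_0,\cdot))$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) At a point of $U\cap X$, consider the tangent vector
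\[
\xi=\sum_{i=1}^k\log|w_i|\cdot w_i\frac{\partial}{\partial w_i}.
\]
Since $w_i\log|w_i|$ is bounded, \eqref{eq:chart} gives $d\log z(\xi)=x+O(1)$. So the right hand side of \eqref{eq:defect} is bounded. As $\nabla\rho=r\nabla r$, we get $1-c/r^2\leq|\nabla r|^2\leq1$ where $r>0$.

(2) Suppose that $\sum t_ia_i=0$ for numbers $t_i\geq0$ which are not all zero. As $s\to\infty$, the path given by $w_i=\frac12e^{-st_i}$ for $i\leq k$ and $w_i=0$ for $i>k$ converges to a point of $D$, while $x$ stays bounded along it. This contradicts the properness of $\rho$. By compactness of the simplex, we get $|\sum t_ia_i|\geq c\sum t_i$ for all $t_i\geq0$, and (2) follows from \eqref{eq:chart}.

(3) The function $r$ is $1$-Lipschitz. Conversely, starting at a point of $U\cap X$, we move $w_1,\dots,w_k$ radially to the unit circle. By \eqref{eq:chart}, this path has length $O(1+\ell)$, and it ends in a fixed compact subset of $X$. We conclude by (2).
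\end{proof}

To pass from one-sided to two-sided bounds, we need a mean value inequality on large scales.

\begin{lem}\label{lem:mean}
There is a constant $c$ such that $\sup_{B_R}v\leq cR^{-n}\int_{B_{3R}}v$ for all smooth subharmonic functions $v\geq0$ on $X$ and all $R\geq1$.
\end{lem}

\begin{proof}
Let $y\in B_R$ and $\rho_y=\frac12|x-x(y)|^2$. As for $\rho$, we have $\Delta\rho_y=n$ and $|\nabla\rho_y|^2\leq2\rho_y$. Choose a smooth non-increasing function $\varphi$ on $[0,\infty)$ which is $1$ on $[0,\frac12]$ and $0$ on $[2,\infty)$. For $t>0$, we set
\[
I(t)=\int_Xv\,\varphi(\rho_y/t^2)\qquad\text{and}\qquad\chi=t^2\int_{\rho_y/t^2}^\infty\varphi(s)\,ds.
\]
The function $\chi$ is non-negative with compact support, and
\[
\Delta\chi\leq-n\,\varphi(\rho_y/t^2)-2t^{-2}\rho_y\,\varphi'(\rho_y/t^2).
\]
Hence $0\leq\int\chi\,\Delta v=\int v\,\Delta\chi\leq tI'-nI$, so that $t^{-n}I(t)$ is non-decreasing. This gives
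\[
I(1)\leq R^{-n}I(R)\leq R^{-n}\int_{B_{3R}}v.
\]
There is $\varepsilon\in(0,1]$ such that all balls of radius $\varepsilon$ in $\T$ are Euclidean. By \ref{sec:minimal}, we have $v(y)\leq cI(1)$ with $c$ independent of $y$.
\end{proof}

\begin{prop}\label{prop:onesided}
If $u$ is harmonic and $u\leq c(1+r)$, then $|u|=O(1+r)$.
\end{prop}

\begin{proof}
The function $f=\sqrt{1+r^2}$ satisfies $|\nabla f|\leq1$ and $\Delta f=n/f-|\nabla\rho|^2/f^3\geq0$. For a large constant $A$, the function $v=Af-u$ is thus non-negative and subharmonic. The divergence theorem and Lemma~\ref{lem:volume} give $\int_{B_R}\Delta v=A\int_{B_R}\Delta f=O(R^{n-1})$. For $M(R)=\int_{B_R}v$ and $R>R_0$, we deduce from \eqref{eq:jensen} and \eqref{eq:radial} that
\[
(R-\kappa)M'\leq nM+cR^{n+1}.
\]
So the derivative of $(R-\kappa)^{-n}M$ is bounded above, and $M=O(R^{n+1})$. By Lemma~\ref{lem:mean}, we have $v=O(1+r)$.
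\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(1)]
By Proposition~\ref{prop:onesided}, we have $|u|=O(1+r)$. By Proposition~\ref{prop:geometry}(1), Theorem~\ref{thm:kaehler} applies.
\end{proof}

\begin{rem}
The theorem fails for closed complex submanifolds of $\T$ which are not algebraic. Indeed, $\zeta\mapsto(e^\zeta,e^{i\zeta})$ is a closed embedding of $\C$ into $(\C^\times)^2$, so the unit disc, which is Stein, has a closed embedding into a torus. On the product of two such discs, $\operatorname{Re}\zeta_1\cdot\operatorname{Re}\zeta_2$ is bounded and harmonic for the product metric, but not pluriharmonic.
\end{rem}

\section{Pluriharmonic functions and boundary divisors}\label{sec:divisors}

We keep the notation of \ref{sec:charts}. The following description is classical. We include the argument, as we will need it for arbitrary polynomial growth.

\begin{lem}\label{lem:div}
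Let $u$ be a pluriharmonic function on $X$ with $|u|=O((1+r)^\gamma)$ for some $\gamma\geq0$. Then there is a unique $\R$-divisor $\divi(u)=\sum c_iD_i$ such that, in every boundary chart and with $D_i=\{w_i=0\}$, the function $u-\sum_{i\leq k}c_i\log|w_i|$ extends to a pluriharmonic function on $U$. In particular, $|u|=O(1+r)$.
\end{lem}

\begin{proof}
By Proposition~\ref{prop:geometry}(2), we have $|u|=O((1+\ell)^\gamma)$. The function $u$ is harmonic in each variable $w_i$. The gradient estimate on discs shows that the holomorphic functions $w_i\,\partial u/\partial w_i$ for $i\leq k$ and $\partial u/\partial w_i$ for $i>k$ are locally $O((1+\ell)^\gamma)$. They are locally square integrable, and so they extend across $D$. Hence $2\partial u$ is a closed $1$-form with logarithmic poles along $D$, and its residue along $D_i$ is a constant $c_i$. This constant is real, because $du=\operatorname{Re}(2\partial u)$ has no periods. The form $2\partial u-\sum c_i\,dw_i/w_i$ is closed and holomorphic on $U$, which gives the extension. The last claim follows from Proposition~\ref{prop:geometry}(2).
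\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
By Theorem~\ref{thm:A}(1) and Lemma~\ref{lem:div}, the map $\divi$ is defined on $\Hlin(X)$. If $\divi(u)=0$, then $u$ is pluriharmonic on the compact manifold $\overline X$, and hence constant. By the Poincar\'e--Lelong formula, the current $dd^cu$ on $\overline X$ is $2\pi$ times the current of integration over $\divi(u)$. So the class of $\divi(u)$ is zero.

Conversely, suppose that $\sum c_iD_i$ has class zero. Choose smooth Hermitian metrics on the line bundles $\mathcal O(D_i)$, and let $s_i$ be their canonical sections. The form $dd^c\sum c_i\log\|s_i\|$ on $X$ extends to a smooth exact form on $\overline X$. By the $dd^c$-lemma, it is equal to $dd^cf$ for a smooth real function $f$ on $\overline X$. Then $u=\sum c_i\log\|s_i\|-f$ is pluriharmonic on $X$, it lies in $\Hlin(X)$ by Proposition~\ref{prop:geometry}(2), and $\divi(u)=\sum c_iD_i$.

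This proves exactness, and it describes $\Hlin(X)$ without reference to the embedding or the metric. The formula for the dimension follows from the exact sequence
\[
0\to H^1(\overline X,\R)\to H^1(X,\R)\to\bigoplus_i\R D_i\to H^2(\overline X,\R).\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}(2)]
By part (1), we have $u\in\Hlin(X)$. If a coefficient $c_i$ of $\divi(u)$ were negative, then we would have $u\geq cr$ near a general point of $D_i$. So $\divi(u)$ is effective. Its class is zero and $\overline X$ is projective, hence $\divi(u)=0$ and $u$ is constant.
\end{proof}

\begin{eg}
Let $X\subset\bP^n$ be the complement of distinct hyperplanes $\{l_j=0\}$, $j=0,\dots,N$, with empty intersection. We embed $X$ into $\T$ by the functions $l_j/l_0$. Then $b_1(X)=N$ and $b_1(\overline X)=0$. So $\Hlin(X)$ has the basis $1,\log|l_1/l_0|,\dots,\log|l_N/l_0|$.
\end{eg}

\begin{eg}\label{eg:units}
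Let $A$ be an elliptic curve with Weierstrass function $\wp$, and let $q\in A$ be a non-torsion point. The curve $X=A\setminus(A[2]\cup\{\pm q\})$ is embedded into $(\C^\times)^2$ as a closed subvariety by $\wp'$ and $\wp-\wp(q)$. By Theorem~\ref{thm:B}, there is $u\in\Hlin(X)$ with $\divi(u)=[q]-[0]$. The image of this divisor in $A\otimes_\Z\R$ is non-zero. Hence $u$ is not a real linear combination of functions $\log|f|$ with $f\in\mathcal O(X)^\times$. Products with tori give such examples in every dimension.
\end{eg}

\section{The first eigenvalue of a tropical link}\label{sec:tropical}

In this section, a \emph{cycle} is a balanced rational polyhedral fan in $\R^N$ with rational weights $m_\sigma$. A \emph{PL function} is a continuous function on $\R^N$ which is linear with rational coefficients on the cones of a complete rational fan. We write $F\cdot Z$ for the corner locus of a PL function $F$ on a cycle $Z$, see \cite{AR}. The sign is such that $F\cdot Z$ is effective if $F$ is convex and $Z$ is effective.

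\begin{defn}
Let $Z$ be a cycle of dimension $k$. For a cone $\sigma$, let $c_\sigma$ be the Euclidean covolume of the lattice of integral points in its linear span, with $c_{\{0\}}=1$. Let $\mu_Z$ be the signed measure which is $m_\sigma c_\sigma$ times the Euclidean volume on each $k$-dimensional cone $\sigma$.

The \emph{link} $L$ of an effective cycle $\Sigma$ is the intersection of its support with the unit sphere. We endow it with the spherical volume multiplied by the same densities $m_\sigma c_\sigma$. The \emph{first non-trivial eigenvalue} of $L$ is the infimum of $\int_L|\nabla f|^2/\int_Lf^2$ over all non-zero Lipschitz functions $f$ with $\int_Lf=0$. Gradients are taken on the maximal cells.
\end{defn}

\begin{art}[The Hodge Index Inequality]
Let $\Sigma$ be as in Theorem~\ref{thm:C}. For a PL function $F$ and a convex PL function $h$, we have
\begin{equation}\label{eq:hodge}
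\deg(F^2\cdot h^{n-2}\cdot\Sigma)\,\deg(h^n\cdot\Sigma)\leq\deg(F\cdot h^{n-1}\cdot\Sigma)^2.
\end{equation}
For a tropicalization, these degrees are intersection numbers on the closure of the subvariety in a suitable projective toric variety \cite{Katz}, and $h$ corresponds to a nef divisor. So \eqref{eq:hodge} is the usual Hodge index inequality. For a Bergman fan, it follows from the Hodge--Riemann relations in degree one. These were proved in \cite{AHK}, and by \cite[Theorem~1.6]{ADH} they hold for every simplicial fan with the same support which carries a strictly convex function.
\end{art}

Let $g=e^{-|x|^2/2}$ and $G(Z)=\int g\,d\mu_Z$. If $\dim Z=0$, then $G(Z)=\deg Z$.

\begin{lem}\label{lem:gauss}
For a PL function $F$, we have
\[
G(F\cdot Z)=\int Fg\,d\mu_Z\qquad\text{and}\qquad G(F^2\cdot Z)=\int(F^2-|\nabla F|^2)\,g\,d\mu_Z
\]
if $\dim Z\geq1$ and $\dim Z\geq2$, respectively.
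\end{lem}

\begin{proof}
We may assume that $F$ is linear on the cones of $Z$. Let $\tau$ be a facet of a maximal cone $\sigma$, with inner unit normal $\nu_{\sigma,\tau}$. The component orthogonal to $\tau$ of a primitive lattice normal vector is $(c_\sigma/c_\tau)\nu_{\sigma,\tau}$. By the balancing condition, the weight of $\tau$ in $F\cdot Z$ is therefore $c_\tau^{-1}\sum_\sigma m_\sigma c_\sigma\langle\nabla F,\nu_{\sigma,\tau}\rangle$. The divergence theorem on the maximal cones gives
\[
\int\varphi\,d\mu_{F\cdot Z}=-\int\langle\nabla F,\nabla\varphi\rangle\,d\mu_Z
\]
for $\varphi=g$ and $\varphi=Fg$. Since $\nabla g=-gx$ and $\langle\nabla F,x\rangle=F$, the first choice proves the first formula. This formula, applied to $F\cdot Z$, and the second choice prove the second.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
Choose convex PL functions $h_j$ with $h_j/|x|\to1$ uniformly. Let $a_k>0$ be the mean of $|x|$ for the standard Gaussian measure on $\R^k$. By Lemma~\ref{lem:gauss}, we have $G(h_j\cdot Z)=(1+o(1))\,a_kG(Z)$, uniformly in all effective cycles $Z$ of dimension $k\geq1$. Iterating, we get
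\[
\deg(h_j^k\cdot Z)\longrightarrow a_1\cdots a_k\,G(Z).
\]
Every PL function $F$ is a difference of convex ones, so this holds also for $Z=F\cdot\Sigma$ and $Z=F^2\cdot\Sigma$. Passing to the limit in \eqref{eq:hodge}, we obtain
\begin{equation}\label{eq:limit}
a_n\,G(\Sigma)\int(F^2-|\nabla F|^2)\,g\,d\mu_\Sigma\leq a_{n-1}\Bigl(\int Fg\,d\mu_\Sigma\Bigr)^2.
\end{equation}

A Lipschitz function $f$ on $L$ extends to a Lipschitz function $F$ on $\R^N$ which is positively homogeneous of degree one. By interpolation on finer and finer standard triangulations of the boundary of a cube, $F$ is a locally uniform limit of PL functions with uniformly bounded Lipschitz constants. These converge weakly, together with their gradients, in $L^2(g\mu_\Sigma)$. By Mazur's lemma, suitable rational convex combinations converge strongly. Hence \eqref{eq:limit} holds for $F$.

In polar coordinates, we have $F=|x|f$ and $|\nabla F|^2=f^2+|\nabla f|^2$, and the Gaussian mean of $|x|^2$ is $n$. So the left hand side of \eqref{eq:limit} is a positive multiple of $(n-1)\int_Lf^2-\int_L|\nabla f|^2$, and the right hand side vanishes if $\int_Lf=0$. This shows that the eigenvalue is at least $n-1$. Finally, let $F$ be a rational linear form which does not vanish identically on $\Sigma$. Then $F\cdot\Sigma=0$, and Lemma~\ref{lem:gauss} shows that $f=F|_L$ has mean zero and gives equality.
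\end{proof}

\section{A non-pluriharmonic function of almost linear growth}\label{sec:example}

We now prove Theorem~\ref{thm:D}. The surface will contain a large region which is close to the product of a compact torus with a plane sector of angle slightly less than $\pi$. We start from the harmonic function on the sector which vanishes on its sides, and we correct it by a term of smaller growth.

\begin{art}[A Curve with an Involution]\label{sec:curve}
Let $Y\subset(\C^\times)^2$ be the curve
\[
(z^2-1)(w^2-1)=2.
\]
Its closure in $\bP^1\times\bP^1$ is smooth and connected. It meets the toric boundary transversally in the eight points $(0,\pm i)$, $(\infty,\pm1)$, $(\pm i,0)$ and $(\pm1,\infty)$. The involution $\tau(z,w)=(-z,-w)$ fixes none of these points.

Let $s=\max(\lvert\log|z|\rvert,\lvert\log|w|\rvert)$. For large $s_0$, the set $\{s\geq s_0\}$ is the union of eight half-cylinders, which we call the \emph{ends}. On each end, $s$ is one of the functions $\pm\log|z|$, $\pm\log|w|$.

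We use the standard metric on $Y$. For every smooth function $\varphi$ with $\varphi\circ\tau=-\varphi$ and every $\lambda\geq s_0$, we have
\begin{equation}\label{eq:odd}
\int_{\{s=\lambda\}}\varphi^2\leq c\lambda\int_Y|\nabla\varphi|^2\qquad\text{and}\qquad\int_Ye^{-s}\varphi^2\leq c\int_Y|\nabla\varphi|^2.
\end{equation}
Indeed, $\varphi$ has mean zero on the compact connected surface $\{s\leq s_0\}$. So the Poincar\'e and trace inequalities bound its $L^2$-norms on this surface and on its boundary. Integration along the ends and the Cauchy--Schwarz inequality then give \eqref{eq:odd}.
\end{art}

\begin{art}[The Surface]\label{sec:surface}
We fix $\gamma$ with $1<\gamma<5/4$. We endow $\R^4$ with the inner product for which the standard basis vectors $e_j$ have length $1$, $\langle e_1,e_3\rangle=\cos(\pi/\gamma)$, and all other pairs are orthogonal. Let $X=Y\times Y\subset(\C^\times)^4$. Its metric is bi-Lipschitz to the product metric. We write $s$ and $t$ for the function from \ref{sec:curve} on the two factors. Then $1+r$ is comparable to $1+s+t$.

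The involutions $\tau\times1$ and $1\times\tau$ are isometries of $X$ which preserve $r$. A function on $X$ is called \emph{odd} if it changes sign under each of them. For odd functions, we may apply \eqref{eq:odd} to the fibres of both projections.

On a product of two ends, there are $a\in\{\pm e_1,\pm e_2\}$, $b\in\{\pm e_3,\pm e_4\}$ and holomorphic coordinates $s+i\theta$, $t+i\theta'$ such that $x=sa+tb+O(1)$ and such that the metric is
\begin{equation}\label{eq:model}
|a\,ds+b\,dt|^2+|a\,d\theta+b\,d\theta'|^2+O(e^{-\min(s,t)}).
\end{equation}
We call the leading part the \emph{model metric}. It is the product of a plane sector of angle less than $\pi$ with a flat compact torus.
\end{art}

\begin{lem}\label{lem:hardy}
There is $A>0$ such that all odd $\varphi\in C_c^\infty(X)$ satisfy
\[
\int_X\frac{\varphi^2}{A^2+r^2}\leq\frac32\int_X|\nabla\varphi|^2.
\]
\end{lem}

\begin{proof}
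Let $f$ be a smooth function on an interval $[0,\alpha]$ with $\alpha\leq\pi$. We subtract the affine function with the same boundary values and apply Wirtinger's inequality. This gives
\[
\int_0^\alpha f^2\leq\frac54\int_0^\alpha(f')^2+5\pi\bigl(f(0)^2+f(\alpha)^2\bigr).
\]
Let $\lambda\geq s_0$ and let $\Omega$ be a component of $\{s\geq\lambda,\ t\geq\lambda\}$. Let $\varrho$ be the distance from the vertex in the corresponding sector. We apply the above inequality on the circular arcs, multiply by $\varrho/(A^2+\varrho^2)\leq\min(1/\varrho,1/A)$, and integrate. For the model metric, we get
\[
\int_\Omega\frac{\varphi^2}{A^2+\varrho^2}\leq\frac54\int_\Omega|\nabla\varphi|^2+\frac cA\int_{\partial\Omega}\varphi^2.
\]
By \eqref{eq:model}, we can fix $\lambda$ so large that this holds for the true metric with $4/3$ in place of $5/4$. Since $r-\varrho$ is bounded on $\Omega$, the quotient $(A^2+\varrho^2)/(A^2+r^2)$ tends to $1$ uniformly as $A\to\infty$.

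By \eqref{eq:odd}, the integrals of $\varphi^2$ over $\partial\Omega$ and over $\{\min(s,t)\leq\lambda\}$ are bounded by a constant multiple of $\int_X|\nabla\varphi|^2$, where the constant is independent of $A$. Summing over the components $\Omega$, we obtain the desired inequality with the constant $4/3+o(1)$ as $A\to\infty$.
\end{proof}

\begin{prop}\label{prop:example}
There is a harmonic function $u$ on $X$ such that $R^{-2\gamma-2}\int_{B_R}u^2$ lies between two positive constants for large $R$.
\end{prop}

\begin{proof}
Choose a product of two ends with $a=e_1$ and $b=e_3$. In the model metric, the sector $\{s,t\geq0\}$ has angle $\pi/\gamma$. In polar coordinates $(\varrho,\vartheta)$ on this sector, the function $F=\varrho^\gamma\sin(\gamma\vartheta)$ is harmonic and vanishes on both sides. Let $\zeta$ be a smooth function which is $0$ on $(-\infty,s_0+1]$ and $1$ on $[s_0+2,\infty)$. We set $v=\zeta(s)\zeta(t)F(s,t)$ on the chosen product of ends. We extend $v$ as an odd function to the three other products of ends in its orbit, and by zero to the rest of $X$. Then $v$ is smooth, and $\int_{B_R}v^2$ is comparable to $R^{2\gamma+2}$. We claim that
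\begin{equation}\label{eq:error}
|\Delta v|\leq c\,e^{-\min(s,t)}(1+r)^{\gamma-1}.
\end{equation}
As $s$ and $t$ are pluriharmonic on a product of ends, we have
\[
\Delta v=v_{ss}|\nabla s|^2+2v_{st}\langle\nabla s,\nabla t\rangle+v_{tt}|\nabla t|^2.
\]
Where $\min(s,t)\geq s_0+2$, the claim follows from \eqref{eq:model} and from the harmonicity of $F$ in the model metric. Where $s_0\leq\min(s,t)\leq s_0+2$, the function $F$ and its derivatives of order at most two are $O((s+t)^{\gamma-1})$, since $F$ vanishes on the sides. This proves \eqref{eq:error}.

Let $\mathcal W$ be the completion of the space of odd functions in $C_c^\infty(X)$ for the norm $\|\nabla\varphi\|_{L^2}$. It is a space of functions by Lemma~\ref{lem:hardy}. The weight $g=(A^2+r^2)^{3/8}$ satisfies $|\nabla\log g|^2\leq\frac9{16}(A^2+r^2)^{-1}$. By Lemma~\ref{lem:hardy}, the bilinear form
\[
Q(\psi,\varphi)=\int_X\langle\nabla(g\psi),\nabla(g^{-1}\varphi)\rangle
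\]
is bounded on $\mathcal W$, and
\[
Q(\varphi,\varphi)=\int_X\bigl(|\nabla\varphi|^2-|\nabla\log g|^2\varphi^2\bigr)\geq\frac5{32}\int_X|\nabla\varphi|^2.
\]
By \eqref{eq:error} and the Cauchy--Schwarz inequality, we have
\[
\Bigl(\int_Xg^{-1}\varphi\,\Delta v\Bigr)^2\leq c\int_Xe^{-\min(s,t)}(1+r)^{2\gamma-7/2}\cdot\int_X(e^{-s}+e^{-t})\varphi^2.
\]
The first integral on the right is finite because $2\gamma-7/2<-1$. The second is at most $c\int_X|\nabla\varphi|^2$ by \eqref{eq:odd}. The Lax--Milgram theorem therefore gives $\psi\in\mathcal W$ with $Q(\psi,\varphi)=\int_Xg^{-1}\varphi\,\Delta v$ for all $\varphi\in\mathcal W$.

Let $u=v+g\psi$. The distribution $\Delta u$ is odd and vanishes on all odd test functions, so it is zero. By Weyl's lemma, $u$ is a smooth harmonic function. By Lemma~\ref{lem:hardy}, we have $\int_{B_R}(g\psi)^2=O(R^{7/2})$. Since $7/2<2\gamma+2$, the proposition follows.
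\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:D}]
Choose $\gamma<1+\varepsilon$ as in \ref{sec:surface} such that $\cos(\pi/\gamma)=-k/l$ for integers $0<k<l$, and let $u$ be as in Proposition~\ref{prop:example}. Lemma~\ref{lem:mean}, applied to $u^2$, gives $|u|=O((1+r)^\gamma)$. If $u$ were pluriharmonic, then it would have linear growth by Lemma~\ref{lem:div}, and Lemma~\ref{lem:volume} would give $\int_{B_R}u^2=O(R^4)$. This contradicts $\gamma>1$.

Finally, we have
\[
l\,|x|^2=k(x_1-x_3)^2+(l-k)(x_1^2+x_3^2)+l(x_2^2+x_4^2).
\]
We embed $(\C^\times)^4$ into a larger torus by listing the monomial $z_1/z_3$ exactly $k$ times, each of $z_1,z_3$ exactly $l-k$ times, and each of $z_2,z_4$ exactly $l$ times. The standard metric of the larger torus induces $l$ times our metric on $X$, and this has the same harmonic functions.
\end{proof}

\end{document}
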